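# Optimal Equal-Interval Dynamical Decoupling under Flip-Angle Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponential cost of high-order dynamical decoupling of a qubit by equally spaced, zero-width π pulses about three perpendicular axes, when the pulses share an unknown flip-angle error. Suppose that, for a general bath, a sequence cancels every error term through total order $N$ in the pulse interval and the flip-angle error. We prove that its number of time slots is divisible by $2^{\lceil N/2\rceil}$, and we construct such sequences with $2^{N/2+O(\sqrt N\log^2N)}$ slots. The concatenated sequences of Quiroz and Lidar and the optimal Walsh sequences use about $2^{3N/2}$ slots even with ideal pulses. We also give two short sequences that improve on those found by genetic search, and show that rectangular pulses of nonzero width cannot reach third order in this format.

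## I. Introduction

Dynamical decoupling (DD) protects a quantum memory by rotating it so quickly that its coupling to the environment averages out [1]. The simplest schemes to implement place π pulses about fixed perpendicular axes on a uniform clock. Their cost is the number $K$ of clock slots, which sets the cycle time. Their quality is measured by the order $N$ through which errors cancel.

Concatenated DD (CDD) reaches order $N$ with $4^N$ slots [2]. Using a genetic search, Quiroz and Lidar found that concatenating an eight-slot sequence, $GA_{8a}$, reaches order $2q$ with $8^q$ slots [3]. Qi, Dowling and Viola then showed that $2^{\lceil 3N/2\rceil}$ is optimal among Walsh and concatenated-projection sequences [4,5]. These results assume ideal pulses.

Real pulses over- or under-rotate. Quiroz and Lidar asked whether pulses about perpendicular axes can become steadily more robust as the sequence grows. For a phase-alternated sequence, $RGA_{8a}$, they conjectured that $8^q$ slots reduce the error linear in the pulse interval $\tau$ to $O(\epsilon^{2q-1}\tau)$, where $\epsilon$ is the flip-angle error [3].

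Shorter sequences are known when more control is available. Quadratic DD (QDD) uses $O(N^2)$ ideal pulses at generally irrational times [6]. With free timing, $O(N)$ ideal pulses cancel the terms linear in the coupling [7]. Universally robust sequences compensate static errors at linear cost by using increasingly fine pulse phases [8,9]. Stretched pulses allow finite-width errors to be corrected to any order [10,11]. None of these works determines the cost of robustness with a uniform clock and fixed axes.

We determine that cost up to a subexponential factor. Let $K^*(N)$ be the least number of slots with which all error terms $\epsilon^j\tau^k$, $j+k\le N$, can be cancelled in the zero-width pulse model of Ref. [3]. Our main result is

$$
2^{\lceil N/2\rceil}\;\le\;K^*(N)\;\le\;2^{N/2+O(\sqrt N\log^2N)} .
\tag{1}
$$

The length is thus, up to a subexponential factor, the cube root of that in Refs. [3–5]. Flip-angle errors and all mixed terms are cancelled as well, and the exponent cannot be lowered.

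Section II defines the model and the concatenation step. Section III derives Eq. (1) and treats finite-width pulses. Section IV compares the result with earlier schemes and gives two short examples, and Sec. V concludes. The Appendices contain the longer proofs.

## II. Model, Definitions, and Tools

### A. Error model and control pulses

The qubit and an arbitrary bath of finite dimension $d_B$ evolve under

$$
H_0=I\otimes H_B+H_{\rm err},\qquad H_{\rm err}=\sum_{\mu=x,y,z}\sigma^\mu\otimes B_\mu ,
$$

with $J=\|H_{\rm err}\|$ and $\beta=\|H_B\|$. The pulse set is $\mathcal G=\{I,X,Y,Z,\bar X,\bar Y,\bar Z\}$, where

$$
X=e^{-i\theta\sigma^x/2},\qquad \bar X=X^\dagger,\qquad \theta=\pi(1+\epsilon),
$$

and likewise for the other axes. We write $c=\cos\theta$ and $s=\sin\theta$. With $f=e^{-i\tau H_0}$, a sequence of $K$ slots is

$$
U=P_Kf\cdots P_2f\,P_1f,\qquad P_t\in\mathcal G .
\tag{2}
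$$

As in Ref. [3], identity pulses count towards $K$.

The toggling frames are $g_0=I$ and $g_t=P_t\cdots P_1$. We denote by $R(g)$ the map $E\mapsto g^\dagger Eg$ on traceless qubit operators. In the Pauli basis it is a $3\times3$ rotation matrix.

### B. Distance measure and robust order

Following Refs. [3,12], we measure performance by

$$
D=\frac{1}{2\sqrt{d_B}}\min_\Phi\|U-I\otimes\Phi\|_F ,
$$

where $\Phi$ runs over bath unitaries. Decompose $U=I\otimes U_B+U_\perp$, with $U_B=\frac12{\rm Tr}_S\,U$. Appendix A shows that $D$ and $U_\perp$ vanish to the same order.

We write $O(\delta^n)$ for a power series in $\tau$ and $\epsilon$ with no term of total degree below $n$. A sequence has *robust order* $N$ if $U_\perp=O(\delta^{N+1})$ for every $H_0$. Setting $\epsilon=0$ then gives ordinary $N$th-order decoupling.

The sequences that attain Eq. (1) also have $g_K=I$ for all $\epsilon$. For them, Appendix A gives

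$$
D\le 2KJ\tau\,\frac{(K\eta)^N}{N!}\,e^{K\eta},\qquad \eta=(J+\beta)\tau+\frac{\pi|\epsilon|}{2}.
\tag{3}
$$

### C. Walks and concatenation

As in Eulerian DD [13], we describe sequences by paths on a Cayley graph. Here the group is the free group on $X,Y,Z$, so the graph is a tree of degree six.

A *walk* is a list $\gamma=(g_0,\dots,g_{L-1})$ of words with $g_0=g_{L-1}=I$ and $P_t:=g_tg_{t-1}^{-1}\in\mathcal G$. Its filter is

$$
\mathcal M_\gamma(x,\epsilon)=\sum_{t=0}^{L-1}x^tR(g_t).
$$

The walk has *filter order* $m$ if the expansion of $\mathcal M_\gamma$ contains only terms $(x-1)^j\epsilon^k$ with $j+k\ge m$.

Let $W$ be a $K$-slot sequence whose last pulse is $I$ and whose pulses multiply to $I$. Define

$$
\gamma[W]=(g_{L-1}^\dagger Wg_{L-1})\cdots(g_0^\dagger Wg_0)=WP_{L-1}W\cdots P_1W .
$$

Each $P_t$ occupies the empty last slot of a copy of $W$. Hence $\gamma[W]$ is an $LK$-slot sequence of the form (2) with the same two properties.

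If $\gamma$ has filter order $m$, then

$$
W_\perp=O(\delta^n)\quad\Longrightarrow\quad \gamma[W]_\perp=O\big(\delta^{\min(n+m,\,2n)}\big).
\tag{4}
$$

To see this, expand $\gamma[W]$ in powers of $W_\perp$. The zeroth-order term acts only on the bath, and terms of second or higher order are $O(\delta^{2n})$. Let $\mathcal A(E)=W_B^{-1}EW_B$. This map commutes with every $R(g)$, and $\mathcal A-1=O(\delta)$ because $W_B=I+O(\delta)$. The linear term is therefore

$$
\sum_tW_B^{L-1-t}\,[R(g_t)W_\perp]\,W_B^t=W_B^{L-1}\,\mathcal M_\gamma(\mathcal A,\epsilon)\,W_\perp=O(\delta^{n+m}),
$$

which proves Eq. (4).

This is the CDD recursion [2] with an outer sequence of high filter order. A related use of linear moment conditions within a recursion appears in the reconstruction of words from subsequences [14].

## III. Optimal Sequences

### A. A divisibility constraint

Take a sequence of robust order $N\ge1$, with no bath and $H_0=\sigma^z$. Then

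$$
U=g_K\Big(I-i\tau\sum_{t=0}^{K-1}g_t^\dagger\sigma^zg_t+O(\tau^2)\Big).
$$

We use only that the coefficients of $\tau^0$ and $\tau^1$ in $U_\perp$ are $O(\epsilon^N)$. The first condition makes $g_K$ a nonzero scalar up to $O(\epsilon^N)$. The second then gives

$$
\sum_{t=0}^{K-1}R_{zz}(g_t)=O(\epsilon^N).
\tag{5}
$$

For $P\in\mathcal G$, the entries of $R(P)$ are $0$, $1$, $c$ or $\pm s$. Since $s^2=1-c^2$, the left side of Eq. (5) equals $C_0(c)+sC_1(c)$ for all $\theta$, where $C_0$ and $C_1$ are polynomials with integer coefficients.

Now $c=-\cos\pi\epsilon$ is even in $\epsilon$ and $s$ is odd, so $C_0(c)=O(\epsilon^N)$. Also, $1+c$ has a double zero at $\epsilon=0$. Hence the monic polynomial $(1+c)^{\lceil N/2\rceil}$ divides $C_0$, and the quotient has integer coefficients.

Finally set $\theta=0$. Every pulse becomes the identity, so $C_0(1)=K$. Therefore

$$
2^{\lceil N/2\rceil}\ \text{ divides }\ K .
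\tag{6}
$$

This proves the lower bound in Eq. (1). The argument is unchanged if any number of pulses from $\mathcal G$ may be applied back to back, so composite pulses made from $\mathcal G$ do not evade it.

### B. Flip-angle errors at first order in the interval

We next find weights $p_v$ on a small set of frames $v$ such that $\sum_vp_vR(v)=O(\epsilon^m)$.

The useful frame is $h=YX$. Its rotation angle $\phi$ satisfies $\cos(\phi/2)=\frac12{\rm Tr}\,h=\cos^2(\theta/2)$, so

$$
2+2\cos\phi=4\sin^4(\pi\epsilon/2).
\tag{7}
$$

At $y=e^{i\phi}$, a factor $2+y+y^{-1}$ thus gains four powers of $\epsilon$, while its coefficients sum to four. This is exactly the rate permitted by Eq. (6).

The axis of $h$ depends on $\epsilon$, and we remove it by symmetry. Let $\Gamma$ be the group of 12 rotations generated by cyclic permutations of the axes and sign changes of two axes. Each $o\in\Gamma$ permutes the six nontrivial pulses. It therefore maps a word $g$ to a word $g^o$, with $R(g^o)=oR(g)o^{-1}$. In a sum over $\Gamma$, the sign changes remove the off-diagonal entries and the permutations equalize the diagonal ones. Thus

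$$
\sum_{o\in\Gamma}R\big((h^j)^o\big)=4(1+2\cos j\phi)\,\mathbb 1 .
\tag{8}
$$

Set $n=\lceil m/4\rceil$ and $d=128(2n)^4$, and let $2^b$ be the least power of two that is at least $64d^2$. Appendix B constructs a Laurent polynomial $F(y)=\sum_{|j|\le d}F_jy^j$ with integer coefficients $F_j=F_{-j}$. It is divisible by $(2+y+y^{-1})^n$ and satisfies

$$
F(1)=2^{2n+b},\qquad F_j\ge\frac{F(1)}{32d},\qquad F_0-\sum_{j=1}^dF_j\ge\frac{F(1)}{32}.
\tag{9}
$$

We assign weights in two steps.

1. Give weight $4(F_0-\sum_{j\ge1}F_j)$ to $I$, and weight $F_j$ to each $(h^j)^o$ with $1\le j\le d$. By Eq. (8), the weighted sum of rotations is $4F(e^{i\phi})\mathbb 1$. The total weight is $4F(1)$.
2. Replace each weight $w$ at a word $g$ by $2w$ at $g$ and $w$ at each of its six neighbours $Pg$, adding weights that coincide. Since $R(Pg)=R(g)R(P)$ and $\sum_{P\ne I}R(P)=2(1+2c)\mathbb 1$, the weighted sum is multiplied by $4(1+c)$. The total weight is multiplied by 8.

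The second step makes the support connected, because $Xh^j$ joins $h^j$ to $h^{j+1}$. The support is therefore a tree $\mathcal T$ containing $I$. The total weight is $2^r$, with

$$
r=2n+b+5,\qquad 2^r=O\big(m^82^{m/2}\big).
$$

By Eqs. (7) and (9), the normalized weights obey

$$
\sum_{v\in\mathcal T}p_vR(v)=O(\epsilon^m),\qquad p_v\in2^{-r}\mathbb Z,\qquad p_v\ge\frac1{1024d}.
\tag{10}
$$

In particular, $|\mathcal T|\le1024d=O(m^4)$.

A depth-first tour of $\mathcal T$ visits each vertex at most seven times, while every integer weight is at least $2d>7$. Padding the tour with identity pulses realizes the weights exactly. Thus $O(m^82^{m/2})$ slots suffice for $D=O(|\epsilon|^m\tau+\tau^2)$. By Sec. III A, this length is optimal up to the polynomial factor.

### C. Decoherence and flip-angle errors to all orders

To control the bath dynamics, the visits to each frame must also be spread evenly in time. Put

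$$
S_L(x)=1+x+\dots+x^{L-1},
$$

and let $\equiv$ denote congruence modulo $(x-1)^m$. For all sufficiently large $m$, Appendices C and D construct a walk on $\mathcal T$ such that

$$
\sum_{t:\,g_t=v}x^t\equiv p_vS_L(x)\quad\text{for every }v\in\mathcal T,\qquad L\le2^re^{O(\sqrt m\log^2m)} .
\tag{11}
$$

It is essential that the denominator $2^r$ enters the length only once.

For this walk, $\mathcal M_\gamma\equiv S_L(x)\sum_vp_vR(v)$. By Eq. (10) it has filter order $m$. A walk of a given filter order also has all lower ones. Hence for every $m\ge1$ there is a walk $\gamma_m$ of filter order $m$ with

$$
\log_2L\le \frac m2+O\big(\sqrt m\,\log^2(m+1)\big).
\tag{12}
$$

Given $N$, set $n_0=N+1$ and $n_{j+1}=\lceil n_j/2\rceil$, stopping at $n_k=1$. Let $m_j=n_j-n_{j+1}$. Then

$$
m_j\le n_{j+1},\qquad \sum_jm_j=N,\qquad m_j\le n_j-1\le N/2^j .
$$

Our sequence is

$$
U=\gamma_{m_0}\big[\gamma_{m_1}[\cdots\gamma_{m_{k-1}}[f]\cdots]\big].
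\tag{13}
$$

We start from $f_\perp=O(\delta)$. By Eq. (4), the walk $\gamma_{m_j}$ raises the exponent from $n_{j+1}$ to $n_j$, so $U_\perp=O(\delta^{N+1})$. Summing Eq. (12) over the levels gives

$$
\log_2K\le\frac N2+O(\log^2N)\sum_j\sqrt{N/2^j}=\frac N2+O(\sqrt N\log^2N).
$$

This completes the derivation of Eq. (1).

### D. Finite-width pulses

Reference [3] also considers slots made of a free period followed by a rectangular pulse of width $\tau_p>0$, with identity slots of the same duration. It observes that performance saturates, and relates this to no-go results for individual pulses [15]. We show that no ordering of pulses in this format reaches third order, even at $\epsilon=0$.

Let $T=\tau+\tau_p$, fix $\rho=\tau_p/T$, and measure time in units of $T$. Suppose that $D=O(T^{N+1})$ for every $H_0$. Put $y(t)=R_{zz}(U_C(t))$, where $U_C$ is the control propagator. The pulses must multiply to a scalar, so $y(0)=y(K)=1$.

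Choose a one-qubit bath with $H_0=\frac12I\otimes\sigma^z+\lambda\,\sigma^z\otimes\sigma^x$. In the interaction picture, the $\sigma^z\otimes\sigma^+$ term linear in $\lambda$ is proportional to $T\int_0^Ky(t)e^{iTt}dt$. Hence $\int_0^Ky\,q'\,dt=0$ for every polynomial $q$ of degree at most $N$.

The function $y$ is constant between pulses. During pulse $j$ it changes by $\Delta_j\in\{0,\pm2\}$, and its derivative is $\Delta_j$ times the probability density

$$
\frac{\pi}{2\rho}\cos\frac{\pi u}{\rho},\qquad u=t-j+\frac\rho2,\qquad |u|\le\frac\rho2 .
$$

This density has mean zero and variance $v=\rho^2(\frac14-\frac2{\pi^2})$.

Integrate by parts with $q=(t+\rho/2)^k$, and use $\sum_j\Delta_j=0$. The cases $k=1,2,3$ give

$$
\begin{aligned}
K&=\sum_j\Delta_j\,j,\\
K^2+K\rho&=\sum_j\Delta_j\,j^2,\\
(K+\rho/2)^3-(\rho/2)^3&=\sum_j\Delta_j\,j^3+3Kv .
\end{aligned}
$$

Second order therefore requires $K\rho$ to be an integer. Third order would in addition make $v$ rational, which is impossible because $\pi^2$ is irrational. The zero-width assumption in Eq. (1) thus cannot be dropped within this format.

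## IV. Comparison with Known Schemes

### A. Asymptotic cost

| Sequence | Guarantee | Slots |
|---|---|---|
| CDD [2] | order $N$, ideal pulses | $4^N$ |
| Concatenated $GA_{8a}$ [3] | even order $N$, ideal pulses | $2^{3N/2}$ |
| Optimal Walsh DD [4,5] | order $N$, ideal pulses | $2^{\lceil3N/2\rceil}$ |
| Concatenated $RGA_{8a}$ [3] | term linear in $\tau$ is $O(\epsilon^N\tau)$, $N$ odd (conjectured) | $2^{3(N+1)/2}$ |
| Eq. (13) | robust order $N$ | $2^{N/2+o(N)}$ |
| Lower bound, Eq. (6) | robust order $N$ | at least $2^{\lceil N/2\rceil}$ |

The advantage of Eq. (13) is asymptotic. Its subexponential factor is large, and we do not propose it for experiments at low order. Moreover, Eq. (3) guarantees suppression only in a range of $\tau$ and $\epsilon$ that shrinks as $K$ grows. The same ideas do, however, give improvements in the range $K\le256$ searched in Ref. [3].

### B. Ideal pulses: fifth order with 192 slots

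Reference [3] reports 256 slots as the minimum for fifth order, and this is also the Walsh optimum [5]. Assign Pauli frames to the times $0,\dots,23$ as follows.

| Frame | Times |
|---|---|
| $I$ | 0, 8, 10, 12, 17, 22 |
| $X$ | 1, 6, 11, 13, 15, 23 |
| $Y$ | 2, 4, 9, 16, 18, 20 |
| $Z$ | 3, 5, 7, 14, 19, 21 |

Each row has six entries, with sum 69 and sum of squares 1081. At $\epsilon=0$ the four matrices $R(g)$ sum to zero, so the filter is divisible by $(x-1)^3$. For ideal pulses, every change of Pauli frame is a single pulse up to phase, including the final return to $I$.

As the inner block take the second-order sequence $W=GA_{8a}=(IfXfYfXf)^2$, whose last pulse is $I$. The derivation of Eq. (4), with $n=m=3$, gives $D=O(\tau^6)$ with $24\times8=192$ slots.

### C. Flip-angle errors: fourth-order suppression with 48 pulses

For each of the six pulses $P\ne I$, let $P'$ be a pulse about the next axis in cyclic order. Apply, in time order,

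$$
P,\ P,\ \bar P,\ P',\ \bar P',\ \bar P',\ P',\ \bar P .
$$

This block visits the frames $I,P,P^2,P,P'P,P,\bar P'P,P$ and returns exactly to $I$. Summing over the six blocks gives

$$
\sum_tR(g_t)=\big[6+8(1+2c)+2(4c^2-1)+4(2c+c^2)\big]\mathbb 1=12(1+c)^2\,\mathbb 1 .
$$

The first-order average error Hamiltonian is therefore exactly $\sin^4(\pi\epsilon/2)\,H_{\rm err}$, and $D=O(\epsilon^4\tau+\tau^2)$.

The best term linear in $\tau$ found in Ref. [3] with up to 256 slots is $O(\epsilon^3\tau)$, from the 64-slot sequence $RGA_{64a}$. That sequence retains the higher order in $\tau$.

## V. Conclusions

With equal intervals and zero-width π pulses about three perpendicular axes, cancelling decoherence and flip-angle errors through total order $N$ takes $2^{N/2+o(N)}$ slots. The obstruction is arithmetic: a zero of high order at flip angle $\pi$ forces a power of two into the slot count. Powers of the two-pulse rotation $YX$ attain this rate, and scheduling them evenly in time adds only a subexponential factor.

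The construction uses all three axes and a common flip-angle error. The lower bound also applies to two-axis control and to axis-dependent errors, but we have not matched it there. The true size of the subexponential factor in Eq. (1) also remains open.

## Appendix A: Scaling of the distance measure

The operators $I\otimes\Phi$ and $U_\perp$ are orthogonal in the Frobenius inner product, so $D^2\ge\|U_\perp\|_F^2/(4d_B)$.

Minimizing over $\Phi$ gives $D^2=1-\|U_B\|_{\rm Tr}/d_B$ [12]. Since $\|U_B\|\le1$, we have $\|U_B\|_{\rm Tr}\ge\|U_B\|_F^2$. Unitarity gives $2d_B=2\|U_B\|_F^2+\|U_\perp\|_F^2$. Therefore

$$
\frac{\|U_\perp\|_F^2}{4d_B}\le D^2\le\frac{\|U_\perp\|_F^2}{2d_B}\le\|U_\perp\|^2 .
$$

To obtain Eq. (3), write each nontrivial pulse as its ideal value times $e^{\mp i\pi\epsilon\sigma^\mu/2}$ and expand all exponentials. When $g_K=I$ for all $\epsilon$, the terms without $H_{\rm err}$ sum to a pure bath operator. The remaining terms of total degree $k$ have total norm at most

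$$
\frac{K^k}{k!}\big[\eta^k-(\eta-J\tau)^k\big]\le KJ\tau\,\frac{(K\eta)^{k-1}}{(k-1)!}.
$$

Taking the $\perp$ part increases the norm by at most a factor of two, and only $k>N$ contributes. Summing over these $k$ gives Eq. (3).

## Appendix B: The polynomial $F$

We use Markov's inequality [16]: a real polynomial $\Pi$ of degree at most $\kappa$ satisfies $\max|\Pi'|\le(\kappa^2/d)\max|\Pi|$ on $[-d,d]$. Here $\kappa=2n$ and $d=128\kappa^4$.

### 1. Real coefficients

On the integers $|j|\le d$, define

$$
z_j=2\delta_{j,0}-\delta_{|j|,1}+\frac{(-1)^j}{2d}.
$$

Let $\Pi$ be the orthogonal projection of $z$ onto the polynomials of degree below $\kappa$, for the inner product $\sum_ja_jb_j$. By symmetry $\Pi$ is even. Put $\omega=\max_{[-d,d]}|\Pi|$.

Markov's inequality, applied twice, bounds the second difference of $\Pi$ at zero by $\kappa^4\omega/d^2$. Pairing consecutive terms bounds $|\sum_j(-1)^j\Pi(j)|$ by $(1+\kappa^2)\omega$. Hence

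$$
\sum_j\Pi(j)^2=\sum_jz_j\Pi(j)\le\frac{2\kappa^2\omega}{d}.
$$

Next to a point where $|\Pi|=\omega$, there is a closed subinterval of $[-d,d]$ of integer length $d/(2\kappa^2)$ on which $|\Pi|\ge\omega/2$. So the same sum is at least $\omega^2d/(8\kappa^2)$. It follows that

$$
\omega\le\frac{16\kappa^4}{d^2}=\frac1{8d}.
$$

Set $\tilde F_j=(-1)^j(z_j-\Pi(j))$. Since $z-\Pi$ is orthogonal to $j^k$ for $k<2n$, the Laurent polynomial $\tilde F$ has a zero of order at least $2n$ at $y=-1$. It is thus divisible by $(2+y+y^{-1})^n$. Moreover,

$$
\tilde F_j=2\delta_{j,0}+\delta_{|j|,1}+e_j,\qquad \frac3{8d}\le e_j\le\frac5{8d}.
$$

This gives $\tilde F(1)\le6$ and $\tilde F_0-\sum_{j\ge1}\tilde F_j\ge3/8$. The normalized polynomial $F^*=\tilde F/\tilde F(1)$ therefore satisfies

$$
F_j^*\ge\frac1{16d},\qquad F_0^*-\sum_{j\ge1}F_j^*\ge\frac1{16}.
$$

### 2. Integer coefficients

Write $F^*=4^{-n}(2+y+y^{-1})^nG^*$. Then $G^*$ is symmetric and $G^*(1)=1$.

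Round the noncentral coefficients of $2^bG^*$ symmetrically to nearest integers. Choose the central coefficient so that the resulting integer polynomial $G$ has $G(1)=2^b$. The coefficients change by at most $2d$ in $\ell^1$ norm.

Let $F=(2+y+y^{-1})^nG$. Then $F(1)=2^{2n+b}$ and

$$
\|F/F(1)-F^*\|_1\le\frac{2d}{2^b}\le\frac1{32d}.
$$

Equation (9) follows.

## Appendix C: Sign sequences with a prescribed bias

Write $[A]=\{0,\dots,A-1\}$. We prove the following statement. For all large $m$ and all $0\le r\le m$, there is a length $\ell_r\le2^re^{O(\sqrt m\log m)}$ with this property: for every $\alpha\in2^{-r}\mathbb Z$ with $0\le\alpha\le1/(4m^6)$, there are signs $\sigma_t=\pm1$ such that

$$
\sum_{t\in[\ell_r]}\sigma_tx^t\equiv\alpha\,S_{\ell_r}(x).
\tag{C1}
$$

At $\alpha=0$ this is the equal-power-sum problem of Prouhet and Byrnes, studied by Boyd [17]. We need it with a bias whose denominator is exponentially large. The proof combines four standard devices: a pigeonhole argument [18], bit-by-bit rounding [19], a Vandermonde product of small norm [20], and absorption of an exceptional set [21].

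We identify vectors with their generating polynomials. A vector is *null* if its polynomial is $\equiv0$, that is, if its moments of degree below $m$ vanish. This property is preserved by translation, reflection and dilation of the positions.

### 1. Tiles

A *tile* is a nonzero null vector with entries in $\{0,\pm1\}$. The first $m$ power sums of a subset of $[A]$ take at most $(A^m+1)^m$ joint values. Let $k=k(A)=O(m^2\log A)$ be the least integer with $2^k>(A^m+1)^m$.

Any $k$ points of $[A]$ contain two distinct subsets with equal power sums. The difference of their indicators is a tile. Repeating this, we can cover any subset of $[A]$, apart from fewer than $k$ points, by disjoint tiles of size at most $k$ supported in that subset.

For large $m$, the number $a=m^3$ exceeds $k(a)$. After a translation and a change of sign, we may therefore fix a tile $(e_0,\dots,e_{a-1})$ with $e_0=1$.

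Let $\nu=O(\sqrt m)$ be the least integer with $\mu:=\binom\nu2\ge m$. Fix $A=e^{O(\sqrt m\log m)}$ so large that

$$
A>12a^3(m+1)\,k(A)^2\,(\nu!+1).
\tag{C2}
$$

From now on $k=k(A)$.

### 2. Rounding one row

Start from the constant vector $\alpha$ on $[A]$. For $i=r,r-1,\dots,1$, consider the unfrozen entries that are odd multiples of $2^{-i}$. Cover them by disjoint tiles, freeze the fewer than $k$ points left over, and add $2^{-i}$ times each tile.

After step $i$, every unfrozen entry is a multiple of $2^{1-i}$, and all entries remain in $[0,1]$. The final vector $u$ has entries in $2^{-r}\mathbb Z$ and satisfies $u(x)\equiv\alpha S_A(x)$. Its unfrozen entries are 0 or 1.

Cover the unfrozen zeros by disjoint tiles, again freezing what is left over. This partitions $[A]$ into three parts:

- the frozen set $\mathcal E$, with $|\mathcal E|\le(m+1)k$;
- the set $\mathcal U$ of unfrozen ones, with $|\mathcal U|\le\sum_iu_i=\alpha A$;
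- the supports of the last family of tiles, on which $u=0$.

### 3. Odd integers on the frozen columns

Let

$$
V(y)=\prod_{0\le i<j<\nu}(y^{j-i}-1).
$$

This polynomial is monic, is divisible by $(y-1)^m$, and divides $(y^{\nu!}-1)^\mu$. Up to a monomial it is the Vandermonde determinant $\det(y^{ij})$, so $\|V\|_1\le\nu!$.

Set $r'=r+1+\lceil\log_2\mu\rceil$ and $M=\nu!\,2^{r'}$. Then

$$
S_M(y)=S_{\nu!}(y)\sum_{i\ge1}\binom{2^{r'}}{i}(y^{\nu!}-1)^{i-1}.
$$

The terms with $i>\mu$ are divisible by $V$. Those with $i\le\mu$ are divisible by $2^{r+1}$, because $2^{r'}$ divides $i\binom{2^{r'}}i$. Division with remainder thus gives $S_M=VC+C'$, where $C$ has integer coefficients and those of $C'$ are multiples of $2^{r+1}$.

For $i\in\mathcal E$, put $\lambda=(u_i-1)/2\in2^{-r-1}\mathbb Z$. Taking fractional and integer parts coefficientwise, define

$$
Q_i=u_iS_M-2V\{\lambda C\}=S_M+2\big(\lambda C'+V\lfloor\lambda C\rfloor\big).
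$$

The first expression shows that $Q_i\equiv u_iS_M$, that $\deg Q_i<M$, and that its coefficients have modulus at most $2\nu!+1$. The second shows that all $M$ coefficients are odd integers.

Form an array with columns $i\in[A]$ and rows $j\in[M]$, in which cell $(i,j)$ represents position $i+Aj$. Fill the columns in $\mathcal U$ with ones, and each column $i\in\mathcal E$ with the coefficients of $Q_i$. Fill the rest of every row with copies of the tiles. Each copy has its own overall sign, which is not yet fixed.

For every choice of these signs, the polynomial of the array is congruent to

$$
u(x)\,S_M(x^A)\equiv\alpha\,S_{AM}(x).
$$

All entries are odd, and those outside the columns $\mathcal E$ are $\pm1$.

### 4. Absorbing the excess

We bring each entry in the columns $\mathcal E$ to 1 by at most $\nu!+1$ moves. A move at $(i,j)$ subtracts $2\zeta e_t$ from the cells

$$
(i\pm t\Delta,\ j\pm t),\qquad 0\le t<a .
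$$

Here $\zeta=\pm1$ is chosen to move the entry at $(i,j)$ towards 1, and $\Delta$ is an integer with $0\le\Delta<A/(2a)$. Each of the two direction signs points to the farther edge of the array. Since $M\ge2a$ for large $m$, all these cells lie in the array. Their positions form an arithmetic progression, so the subtracted vector is null.

We choose $\Delta$ so that every cell with $t\ge1$ lies in a tile copy whose sign is still free. These cells are in different rows, hence in different copies. Whenever $t\ge1$ and $e_t\neq0$, we fix the sign of that copy so that the cell holds $\zeta e_t$. The move changes it to $-\zeta e_t$, which is again $\pm1$.

It remains to show that such a $\Delta$ always exists. A given row is reached by at most $2a|\mathcal E|(\nu!+1)$ moves in total, and each fixes at most one tile copy in that row. The number of unavailable cells in the row is thus at most

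$$
\alpha A+3a|\mathcal E|(\nu!+1)k .
$$

For fixed $t\ge1$, different values of $\Delta$ give different cells. Using $\alpha\le1/(4a^2)$ and Eq. (C2), the number of excluded values of $\Delta$ is at most

$$
a\alpha A+3a^2(m+1)k^2(\nu!+1)<\frac A{4a}+\frac A{4a}=\frac A{2a}.
$$

So every move can be made.

At the end, fix the remaining signs arbitrarily. All entries are now $\pm1$, and only null vectors have been subtracted. This proves Eq. (C1) with $\ell_r=AM$, which does not depend on $\alpha$.

## Appendix D: Scheduling the walk

Here we prove Eq. (11). The difficulty is that consecutive frames must be equal or adjacent in $\mathcal T$. We take $m$ large enough that Appendix C applies and that the integer $r$ of Sec. III B is at most $m$.

### 1. Uniform sweeps

A *sweep* of $[2^k]$ is a path $\xi:[\Lambda]\to[2^k]$ with steps $0,\pm1$ such that

$$
\sum_{t:\,\xi(t)=i}x^t\equiv2^{-k}S_\Lambda(x)\quad\text{for every }i .
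\tag{D1}
$$

We claim that sweeps of length $\Lambda=(2\ell_0)^k$ exist with any prescribed first and last values in $\{0,2^k-1\}$. For $k=0$ this is trivial.

For the induction step, take two copies of a null sign sequence of length $\ell_0$, with suitable overall signs, and place them end to end. This gives a null sign sequence $(\sigma_j)$ of length $2\ell_0$ with any prescribed first and last signs.

In block $j$, sweep the upper half of $[2^{k+1}]$ if $\sigma_j=1$, and the lower half otherwise. Let each block start and end at the endpoint of its half nearest the middle. The two exceptions are the start of the first block and the end of the last, which are at the prescribed outer endpoints. Consecutive blocks then join by a step $0$ or $\pm1$.

The visits to a site in the upper or lower half have generating polynomial congruent to

$$
2^{-k}S_\Lambda(x)\sum_j\frac{1\pm\sigma_j}2\,x^{j\Lambda}\equiv2^{-k-1}S_{2\ell_0\Lambda}(x).
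$$

This proves the claim.

### 2. Adjustable tours

Root $\mathcal T$ at $I$. Let $w$ and then $\Omega$ be the least powers of two such that

$$
w\ge8m^6|\mathcal T|,\qquad \Omega\ge1024d\,(3w+8).
$$

Both are bounded by a polynomial in $m$.

Put $n_v=\lfloor\Omega p_v\rfloor$ for $v\ne I$, and choose $n_I$ so that $\sum_vn_v=\Omega$. By Eq. (10), and because degrees are at most six,

$$
b_v:=n_v-\frac w2\deg v\ge7 .
$$

Take a depth-first tour of $\mathcal T$, and repeat entries so that each $v$ occurs exactly $b_v$ times. For each $v\ne I$, insert a window of $w$ further entries at the step from its parent to $v$. Fill the window with $v$ if a sign $\sigma_v$ equals $+1$, and with the parent if it equals $-1$.

For every choice of signs, this is a walk $\psi_\sigma:[\Omega]\to\mathcal T$. A vertex $v\neq I$ occurs in it

$$
N_v(\sigma)=n_v+\frac w2\Big(\sigma_v-\sum_{u\ \text{child of}\ v}\sigma_u\Big)
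$$

times. For the root, the same formula holds with the term $\sigma_v$ omitted.

For $v\ne I$, let $\mathcal T_v$ be the subtree rooted at $v$ and define

$$
\alpha_v=\frac2w\sum_{u\in\mathcal T_v}(\Omega p_u-n_u).
$$

Evaluating the affine function $N_v$ at $\alpha$ gives $N_v(\alpha)=\Omega p_v$ for $v\ne I$. The same holds at the root, since both sides sum to $\Omega$.

We have $0\le\alpha_v\le2|\mathcal T|/w\le1/(4m^6)$. Also $\alpha_v\in2^{-r}\mathbb Z$, because $w$ divides $\Omega$ and, for large $m$, divides $2^r$. Appendix C therefore supplies, for each $v\ne I$, signs $\sigma_v(j)$, $j\in[\ell_r]$, that satisfy Eq. (C1) with bias $\alpha_v$.

### 3. The walk

Let $\xi$ be a sweep of $[\Omega]$ that starts and ends at 0. Its length is

$$
\Lambda=(2\ell_0)^{\log_2\Omega}=e^{O(\sqrt m\log^2m)}.
$$

Define

$$
g_{j\Lambda+t}=\psi_{\sigma(j)}(\xi(t)),\qquad j\in[\ell_r],\quad t\in[\Lambda].
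$$

Each block starts and ends at $I$ and moves only between equal or adjacent vertices. So this is a walk, of length $L=\ell_r\Lambda\le2^re^{O(\sqrt m\log^2m)}$.

Applying Eq. (D1), and then Eq. (C1) in the variable $x^\Lambda$, gives

$$
\sum_{t:\,g_t=v}x^t\equiv\frac{S_\Lambda(x)}{\Omega}\sum_jN_v(\sigma(j))\,x^{j\Lambda}\equiv\frac{N_v(\alpha)}{\Omega}\,S_\Lambda(x)\,S_{\ell_r}(x^\Lambda)=p_vS_L(x).
$$

This is Eq. (11).
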